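\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Brun}{\mathrm{Brun}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\numberwithin{equation}{section}

\title{Brunnian Braids and the Universal Cover of a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bardakov, Mikhailov, Vershinin and Wu
that describes the Brunnian braids on a surface by a symmetric commutator
subgroup and the homotopy groups of $S^2$. The higher van Kampen theory behind
the original proof is replaced by a passage to the universal cover and one
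elementary lemma on commutators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected $2$-manifold. It may have boundary, and it need not be
compact or orientable. We write $B_n(M)$ and $P_n(M)$ for its braid group and
its pure braid group on $n$ strands. The \textit{Brunnian} braids are those in
which every $n-1$ of the strands form a trivial braid. They make up a subgroup
$\Brun_n(M)$ of $B_n(M)$.

Over the disk these braids were studied by H.~W.~Levinson~\cite{Levinson},
G.~G.~Gurzo~\cite{Gurzo}, D.~L.~Johnson~\cite{Johnson} and
T.~Stanford~\cite{Stanford}. Over the sphere they were related to the groups
$\pi_*(S^2)$ in~\cite{BCWW}. An answer for all surfaces was obtained by
V.~G.~Bardakov, R.~Mikhailov, V.~V.~Vershinin and J.~Wu~\cite{BMVW}, and our
aim is to prove it by simpler means.

To state it, recall that normal subgroups $K_1,\dots,K_m$ of a group have the
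\textit{symmetric commutator subgroup}
$$
[K_1,\dots,K_m]_S=\prod_{\tau\in\Sigma_m}
[[K_{\tau(1)},K_{\tau(2)}],\dots,K_{\tau(m)}],
$$
which for $m=1$ is understood to be $K_1$. Place the basepoints
$p_1,\dots,p_n$ of the braids in a disk inside $M$, so that Artin's generators
$\sigma_1,\dots,\sigma_{n-1}$ define braids on $M$. For $1\leq i<n$ put
$$
A_{i,n}=(\sigma_{n-1}\cdots\sigma_{i+1})\,\sigma_i^2\,
(\sigma_{n-1}\cdots\sigma_{i+1})^{-1}.
$$
In this braid the last point travels once around $p_i$ while the other points
stand still. With $\ncl{A_{i,n}}^P$ denoting its normal closure in $P_n(M)$,
set
$$
R_n(M)=[\ncl{A_{1,n}}^P,\dots,\ncl{A_{n-1,n}}^P]_S .
$$

\begin{thm}[{\cite[Theorem 1.1]{BMVW}}]\label{main}
The following assertions hold for a connected $2$-manifold $M$.
\begin{enumerate}
\item For $M$ other than $S^2$ and $\RP^2$, and for $n\geq 3$, we have
$$
\Brun_n(M)=R_n(M).
$$
\item For $n\geq 5$ we have an exact sequence
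$$
1\to R_n(S^2)\to\Brun_n(S^2)\to\pi_{n-1}(S^2)\to 1.
$$
\item For $n\geq 4$ we have an exact sequence
$$
1\to R_n(\RP^2)\to\Brun_n(\RP^2)\to\pi_{n-1}(S^2)\to 1.
$$
\end{enumerate}
\end{thm}

The proof in~\cite{BMVW} turns this into a question about the fundamental
group of a punctured surface, and answers it with the theorem of G.~Ellis and
R.~Mikhailov on colimits of classifying spaces~\cite{EM}. That theorem rests
on the Brown--Loday van Kampen theorem for cubes of spaces~\cite{BL} and on
the computations of Ellis and Steiner~\cite{ES}. To apply it one must also
verify a connectivity condition on tuples of subgroups, and identify two kinds
of commutator subgroup. J.~Y.~Li and J.~Wu~\cite{LW} worked out these steps in
a more general setting, again starting from~\cite{EM}.

We use none of these results. The subgroups in question do not change when the
surface is replaced by its universal cover, so only the plane and the sphere
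have to be considered. The price is that each puncture becomes a family of
punctures. Lemma~\ref{key}, a consequence of the three subgroups lemma,
handles such families. It settles the case of the plane, which gives
assertion~1. It also shrinks each family on the sphere to a single puncture,
so that assertions 2 and 3 become the same computation. The remaining quotient
is read off from Milnor's simplicial model of $\Omega S^2$.

\medskip
\noindent\textbf{Remarks.} \textbf{1.} Besides elementary topology, we quote
the Fadell--Neuwirth fibration and the three subgroups lemma. Assertions 2 and
3 need in addition the classical theorems of Milnor and Moore stated in
Subsection~\ref{sub:milnor}. The case $n=3$ of assertion~1, which is a
separate proposition in~\cite{BMVW}, is covered by the general argument.

\textbf{2.} The reduction in Section~\ref{sec:braids} is the one made
in~\cite[Section 3]{BMVW}, except that a standard argument about centers
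replaces the computation of $\pi_2$ of configuration spaces. Lifting punctures
to the universal cover is a familiar device for surface braids; see for
example~\cite{GMP}.

\textbf{3.} Corollary~\ref{free} and Proposition~\ref{wu} are known. Wu~\cite{Wu}
proved them with commutators of arbitrary length and bracketing, using
recursively constructed free bases, and \cite[Theorem 1.1]{LW} converts these
commutators to the symmetric form by repeated use of the three subgroups
lemma. Stanford~\cite{Stanford} proved an analogue of Wu's version of the
corollary for pure braid groups, by retractions and commutator collection. Our
deduction of the proposition from the corollary is Wu's. The contribution of
this article is Lemma~\ref{key} and its use on the universal cover.

\medskip
Section~\ref{sec:braids} passes from braids to punctured surfaces.
Section~\ref{sec:comm} contains the group theory. Theorem~\ref{main} is proved
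in Section~\ref{sec:proof}, and Section~\ref{sec:rem} records two comments on
the argument.

\section{Brunnian Braids and Punctured Surfaces}\label{sec:braids}

\subsection{Surfaces and configuration spaces}
Let $F(M,n)$ be the space of ordered $n$-tuples of distinct points of $M$, so
that $P_n(M)=\pi_1(F(M,n))$ and $B_n(M)=\pi_1(F(M,n)/\Sigma_n)$. Pushing along
a collar shows that replacing $M$ by its interior changes neither these groups
nor the removal of strands. \textit{From now on $M$ has no boundary.}

We use the following textbook facts about surfaces. A \textit{meridian} of a
puncture is a based loop that follows a path to a small circle about the
puncture, runs once around the circle, and returns along the path.
\begin{enumerate}
\item[(S1)] The universal cover of $M$ is $S^2$ if $M$ is $S^2$ or $\RP^2$,
and is $\R^2$ otherwise. If $M$ is not compact, then $\pi_1(M)$ is free.
\item[(S2)] Filling in finitely many punctures induces an epimorphism of
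fundamental groups. Its kernel is normally generated by any choice of one
meridian for each of these punctures.
\item[(S3)] The fundamental group of an open disk with finitely many punctures
is free on suitable meridians, one for each puncture. For a sphere with
$k\geq 1$ punctures, listed in any order, suitable meridians give the
presentation $\langle x_1,\dots,x_k\mid x_1\cdots x_k=1\rangle$.
\end{enumerate}

By the theorem of Fadell and Neuwirth~\cite{FN}, forgetting the last point is
a fiber bundle $F(M,k+1)\to F(M,k)$. Its fiber over a configuration $Q$ is
$M\sm Q$. Hence the sequence
\begin{equation}\label{FNseq}
\pi_2(F(M,k))\xrightarrow{\ \partial\ }\pi_1(M\sm Q)
\xrightarrow{\ \iota\ }P_{k+1}(M)\longrightarrow P_k(M)
\end{equation}
is exact.

\begin{lem}\label{inj}
Let $k\geq 1$, with $k\geq 2$ if $M=\RP^2$ and $k\geq 3$ if $M=S^2$. Then
$\iota$ is injective.
\end{lem}

\begin{proof}
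If $k=1$, then $\pi_2(F(M,1))=\pi_2(M)=0$ by (S1). Let $k\geq 2$. The preimage
of $M\sm Q$ in the universal cover of $M$ is a plane with at least two
punctures or a sphere with at least three. So the free group $\pi_1(M\sm Q)$
is nonabelian, and its center is trivial.

On the other hand, the image of $\partial$ is central for every fibration.
Indeed, if $W$ is the base and $\Phi$ is the homotopy fiber, concatenation of
paths gives a map $\Phi\times\Omega W\to\Phi$. It induces the identity on
$\pi_1(\Phi)$ and the connecting map on $\pi_1(\Omega W)=\pi_2(W)$, and these
two subgroups of $\pi_1(\Phi\times\Omega W)$ commute. Thus $\partial$ is
trivial.
\end{proof}

\subsection{Removing strands and filling in punctures}
Let
$$
G=\pi_1(M\sm\{p_1,\dots,p_{n-1}\},\,p_n).
$$
For $1\leq i<n$ let $f_i$ be the homomorphism on $G$ induced by filling in
$p_i$, and let $K_i=\Ker f_i$.

\begin{prop}\label{reduction}
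Let $M$ and $n$ be as in one of the assertions of Theorem~\ref{main}. Then
$\iota\colon G\to P_n(M)$ is injective, and
$$
\iota(K_1\cap\dots\cap K_{n-1})=\Brun_n(M),\qquad
\iota([K_1,\dots,K_{n-1}]_S)=R_n(M).
$$
\end{prop}

\begin{proof}
A braid that is not pure reverses the order of the endpoints of some two
strands, and it still does so after a third strand is removed. Since
$n\geq3$, every Brunnian braid is therefore pure. So
$\Brun_n(M)=\bigcap_{i=1}^n\Ker d_i$, where $d_i$ is the homomorphism on
$P_n(M)$ induced by forgetting the $i$th point. The basepoint in its target is
$(p_1,\dots,p_n)$ with $p_i$ omitted; moving this basepoint does not affect
the kernel.

By (\ref{FNseq}) and Lemma~\ref{inj}, $\iota$ maps $G$ isomorphically onto
$\Ker d_n$. For $i<n$ we have $d_i\iota=\iota' f_i$, where $\iota'$ is the map
in (\ref{FNseq}) for the $n-2$ points $p_j$ with $j\neq i,n$; this equality
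already holds for the underlying maps of spaces. Lemma~\ref{inj} applies to
$\iota'$ too, and so
\begin{equation}\label{twokernels}
\iota(K_i)=\Ker d_i\cap\Ker d_n.
\end{equation}
Intersecting over $i$ gives the first formula.

The braid $A_{i,n}$ is the image under $\iota$ of a meridian of $p_i$. By
(S2), $\iota(K_i)$ contains $A_{i,n}$ and is generated by conjugates of it. By
(\ref{twokernels}), $\iota(K_i)$ is normal in $P_n(M)$. Hence
$\iota(K_i)=\ncl{A_{i,n}}^P$, which gives the second formula.
\end{proof}

\section{Some Lemmas on Commutator Subgroups}\label{sec:comm}

\subsection{Notation}
We write $[a,b]=a^{-1}b^{-1}ab$. Normal subgroups $A,B,C$ of a group satisfy
$[AB,C]=[A,C][B,C]$ and P.~Hall's three subgroups lemma
\cite[Theorem 5.2]{MKS}:
\begin{equation}\label{hall}
[A,[B,C]]\leq[[A,B],C]\,[[A,C],B].
\end{equation}

Let $K_1,\dots,K_m$ be normal subgroups of an arbitrary group $G$. For a
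nonempty set $I\subseteq\{1,\dots,m\}$, let $C_I$ be the symmetric commutator
subgroup of the $K_i$ with $i\in I$. It is normal in $G$ and is contained in
each of these $K_i$. Sorting its factors by their last entry gives
\begin{equation}\label{rec}
C_{\{i\}}=K_i,\qquad
C_I=\prod_{i\in I}[C_{I\sm\{i\}},K_i]\quad\text{for }|I|\geq 2.
\end{equation}
When the subgroups $K_i$ are understood, we put
$$
E(G)=(K_1\cap\dots\cap K_m)/[K_1,\dots,K_m]_S.
$$
If $G'$ is another group with normal subgroups $K'_1,\dots,K'_m$, then a
homomorphism $f\colon G\to G'$ with $f(K_i)\leq K'_i$ for all $i$ induces a
homomorphism $f_*\colon E(G)\to E(G')$. If $f(K_i)=K'_i$ for all $i$, then $f$
maps $[K_1,\dots,K_m]_S$ onto $[K'_1,\dots,K'_m]_S$. If in addition $f$ is
injective, then $f_*$ is an isomorphism.

\subsection{A congruence for endomorphisms}

\begin{lem}\label{key}
Fix an index $j$, and let $\phi$ be an endomorphism of $G$ such that
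\begin{enumerate}
\item[(a)] $\phi(g)\equiv g \pmod{K_j}$ for all $g\in G$;
\item[(b)] each $K_i$ with $i\neq j$ is the normal closure of a set of
elements fixed by $\phi$.
\end{enumerate}
Then for every nonempty $I\subseteq\{1,\dots,m\}\sm\{j\}$ and every
$g\in C_I$,
$$
\phi(g)\equiv g\pmod{C_{I\cup\{j\}}}.
$$
\end{lem}

\begin{proof}
Put $N=C_{I\cup\{j\}}$; all congruences below are modulo $N$. We are comparing
two homomorphisms $G\to G/N$, so it is enough to treat generators of $C_I$. We
use induction on $|I|$.

Let $I=\{i\}$, so that $N=[K_i,K_j]$. By (b), $K_i$ is generated by elements
$h^{-1}xh$ with $h\in G$, $x\in K_i$ and $\phi(x)=x$. By (a), $\phi(h)=kh$
with $k\in K_j$. Since $k$ commutes with $x$ modulo $N$,
$$
\phi(h^{-1}xh)=h^{-1}k^{-1}xkh\equiv h^{-1}xh.
$$

Let $|I|\geq 2$. By (\ref{rec}), $C_I$ is generated by commutators $[a,b]$
with $a\in C_J$ and $b\in K_i$, where $i\in I$ and $J=I\sm\{i\}$. The
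induction hypothesis for $J$ and for $\{i\}$ gives
$$
\phi(a)=ua,\quad u\in C_{J\cup\{j\}},\qquad\quad
\phi(b)=vb,\quad v\in[K_i,K_j].
$$
By (\ref{rec}) and (\ref{hall}),
\begin{gather*}
[C_{J\cup\{j\}},K_i]\leq N,\\
[C_J,[K_i,K_j]]\leq[[C_J,K_i],K_j]\,[[C_J,K_j],K_i]\leq N.
\end{gather*}
So, modulo $N$, the element $u$ commutes with $vb\in K_i$, and $v$ commutes
with $a$. Therefore
$$
\phi([a,b])=[ua,vb]\equiv[a,vb]\equiv[a,b],
$$
which completes the induction.
\end{proof}

\subsection{Free groups}

\begin{cor}\label{free}
Let $X_1,\dots,X_m$ be pairwise disjoint, possibly empty, subsets of a basis
of a free group $G$, and let $K_i$ be the normal closure of $X_i$. Then
$$
K_1\cap\dots\cap K_m=[K_1,\dots,K_m]_S.
$$
\end{cor}

\begin{proof}
There is nothing to prove for $m=1$. Let $m\geq2$, and let $g$ lie in the
intersection. By induction, $g\in C_{\{1,\dots,m-1\}}$. The endomorphism
$\phi$ that kills $X_m$ and fixes the rest of the basis satisfies (a) and (b)
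with $j=m$. Hence $g\equiv\phi(g)$ modulo $C_{\{1,\dots,m\}}$. But
$\phi(g)=1$, because $g\in K_m$.
\end{proof}

\subsection{Groups of punctured spheres}
For positive integers $r_1,\dots,r_m$, let $\Gamma(r_1,\dots,r_m)$ be the
group with generators $x_{i,t}$, where $1\leq i\leq m$ and $1\leq t\leq r_i$,
and with the single relation
$$
w_1w_2\cdots w_m=1,\qquad\text{where } w_i=x_{i,1}\cdots x_{i,r_i}.
$$
Its subgroup $K_i$ is the normal closure of $x_{i,1},\dots,x_{i,r_i}$. We
abbreviate $\Gamma(1,\dots,1)$ to $\Gamma_m$.

\begin{cor}\label{shrink}
For $m\geq 2$ we have $E(\Gamma(r_1,\dots,r_m))\cong E(\Gamma_m)$.
\end{cor}

\begin{proof}
It suffices to replace one number $r_j$ by $1$. Let $\Gamma$ be the original
group and $\Gamma'$ the new one, in which a single generator $z$ takes the
place of the $x_{j,t}$. Define $s\colon\Gamma'\to\Gamma$ and
$c\colon\Gamma\to\Gamma'$ by
$$
s(z)=w_j,\qquad c(x_{j,1})=z,\qquad c(x_{j,t})=1\quad(t>1),
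$$
and by $x_{i,t}\mapsto x_{i,t}$ for $i\neq j$. Both maps respect the relation
and the subgroups $K_i$. As $cs$ is the identity, so is $c_*s_*$.

The endomorphism $\phi=sc$ of $\Gamma$ sends each $x_{j,t}$ into $K_j$ and
fixes the other generators, so it satisfies (a) and (b). The relation can be
used to eliminate $x_{j,1}$, and $\Gamma$ is free on the remaining generators.
Thus Corollary~\ref{free} gives
$$
K_1\cap\dots\cap K_m\ \leq\ \bigcap_{i\neq j}K_i\ =\ C_I,\qquad
I=\{1,\dots,m\}\sm\{j\}.
$$
By Lemma~\ref{key}, $\phi$ fixes each element of $C_I$ modulo
$[K_1,\dots,K_m]_S$. Hence $s_*c_*$ is the identity of $E(\Gamma)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Homotopy groups of the sphere}\label{sub:milnor}
We recall two classical theorems. For a pointed simplicial set $Y$, let $F[Y]$
be the simplicial group whose term of degree $q$ is generated by $Y_q$, with
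the single relation that the basepoint equals $1$. Milnor's
theorem~\cite{Milnor} says that $F[Y]$ is a model for the loop space of the
suspension of $Y$. In particular
$$
\pi_q(F[S^1])\cong\pi_{q+1}(S^2).
$$
Moore's theorem \cite[\S17]{May} says that a simplicial group $G_\bullet$ with
faces $\partial_i$ has, for $q\geq 1$,
\begin{equation}\label{moore}
\pi_q(G_\bullet)\cong
\frac{\bigcap_{i=0}^{q}\Ker(\partial_i\colon G_q\to G_{q-1})}
{\partial_{q+1}\bigl(\bigcap_{i=0}^{q}
\Ker(\partial_i\colon G_{q+1}\to G_q)\bigr)}.
\end{equation}

\begin{prop}[Wu's formula]\label{wu}
For $m\geq 2$ we have $E(\Gamma_m)\cong\pi_m(S^2)$.
\end{prop}

\begin{proof}
Take $S^1=\Delta[1]/\partial\Delta[1]$ and $G_\bullet=F[S^1]$. The
$q$-simplices of $\Delta[1]$ are $t_0,\dots,t_{q+1}$, where $t_k$ is the
sequence of $k$ zeros followed by $q+1-k$ ones. The face $\partial_it_k$ is
$t_k$ for $k\leq i$ and $t_{k-1}$ for $k>i$. In $S^1$ the simplices $t_0$ and
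$t_{q+1}$ become the basepoint. In terms of $y_k=t_k^{-1}t_{k+1}$ we obtain
$$
G_q=\langle y_0,\dots,y_q\mid y_0\cdots y_q=1\rangle,\qquad
\partial_iy_k=
\begin{cases}
y_k&\text{if }k<i,\\
1&\text{if }k=i,\\
y_{k-1}&\text{if }k>i.
\end{cases}
$$
So $G_q$ is $\Gamma_{q+1}$, and $\Ker\partial_i$ is the normal closure
$\ncl{y_i}$.

Now put $q=m-1$. The numerator of (\ref{moore}) is then the numerator of
$E(\Gamma_m)$. The group $G_{q+1}$ is free on $y_0,\dots,y_q$, so by
Corollary~\ref{free} the intersection in the denominator of (\ref{moore}) is
$$
[\ncl{y_0},\dots,\ncl{y_q}]_S\leq G_{q+1}.
$$
For $i\leq q$ the epimorphism $\partial_{q+1}$ sends $y_i$ to $y_i$, and hence
maps $\ncl{y_i}$ onto $\ncl{y_i}$. So the denominator of (\ref{moore}) is
$[\ncl{y_0},\dots,\ncl{y_q}]_S\leq G_q$, which is the denominator of
$E(\Gamma_m)$. Thus $E(\Gamma_m)\cong\pi_{m-1}(F[S^1])\cong\pi_m(S^2)$.
\end{proof}

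\subsection{Passing to the universal cover}

\begin{prop}\label{surface}
Let $Q=\{p_1,\dots,p_m\}$ be a set of $m\geq 2$ points of $M$. Let
$G=\pi_1(M\sm Q)$, and let $K_i$ be the kernel of the map induced by filling
in $p_i$. Then $E(G)\cong\pi_m(S^2)$ if $M$ is $S^2$ or $\RP^2$, and $E(G)$ is
trivial otherwise.
\end{prop}

\begin{proof}
Let $\rho\colon\widetilde M\to M$ be the universal cover. Put
$T_i=\rho^{-1}(p_i)$ and $V=\rho^{-1}(M\sm Q)$, and choose a basepoint of $V$
over that of $M\sm Q$. Let
$$
\widetilde G=\pi_1(V),\qquad
\widetilde K_i=\Ker\bigl(\pi_1(V)\to\pi_1(V\cup T_i)\bigr).
$$
Both $V\to M\sm Q$ and $V\cup T_i\to(M\sm Q)\cup\{p_i\}$ are coverings. The
first shows that $\rho_*\colon\widetilde G\to G$ is injective. The second
shows that a based loop in $M\sm Q$ is null-homotopic in
$(M\sm Q)\cup\{p_i\}$ exactly when its lift is a loop that is null-homotopic
in $V\cup T_i$. Thus $\rho_*(\widetilde K_i)=K_i$ for all $i$, and
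$$
E(G)\cong E(\widetilde G).
$$

\noindent\textbf{Case 1.} $\widetilde M=\R^2$. Let a loop $\gamma$ in $V$
represent an element of $\bigcap_i\widetilde K_i$. For each $i$ choose a
null-homotopy of $\gamma$ in $V\cup T_i$. By compactness, the images of these
$m$ homotopies lie in a bounded open disk $U$. The sets $T_i$ are closed and
discrete, so $U$ contains only finitely many of their points. Let
$L_i\leq\pi_1(U\cap V)$ be the kernel of the map induced by filling in
$U\cap T_i$. By the choice of $U$, the class of $\gamma$ in $\pi_1(U\cap V)$
lies in every $L_i$. By (S2) and (S3), the $L_i$ are the normal closures of
disjoint subsets of a free basis. So this class lies in $[L_1,\dots,L_m]_S$ by
Corollary~\ref{free}. The inclusion $U\cap V\subseteq V$ carries $L_i$ into
$\widetilde K_i$. Hence $\gamma$ represents an element of
$[\widetilde K_1,\dots,\widetilde K_m]_S$, and $E(\widetilde G)$ is trivial.

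\smallskip
\noindent\textbf{Case 2.} $\widetilde M=S^2$. Each $T_i$ has $r$ points, where
$r=1$ for $M=S^2$ and $r=2$ for $M=\RP^2$. List the punctures of $V$ starting
with those in $T_1$, then those in $T_2$, and so on. By (S2) and (S3),
$\widetilde G$ with its subgroups $\widetilde K_i$ is $\Gamma(r,\dots,r)$.
Corollary~\ref{shrink} and Proposition~\ref{wu} give
$E(\widetilde G)\cong E(\Gamma_m)\cong\pi_m(S^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction}, $R_n(M)$ is a normal subgroup of $\Brun_n(M)$,
and
$$
\Brun_n(M)/R_n(M)\cong E\bigl(\pi_1(M\sm\{p_1,\dots,p_{n-1}\})\bigr).
$$
Proposition~\ref{surface} with $m=n-1$ now gives all three assertions.
\end{proof}

\section{Some Remarks}\label{sec:rem}

\subsection{The bounds on the number of strands}
Proposition~\ref{surface} holds for every surface and every $m\geq 2$. The
conditions $n\geq5$ for $S^2$ and $n\geq4$ for $\RP^2$ enter only through
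Lemma~\ref{inj}. They say precisely that the surface with $n-2$ punctures has
a nonabelian fundamental group.

\subsection{The Hopf map as a braid on the projective plane}
The isomorphism $E(\Gamma_m)\to E(\Gamma(2,\dots,2))$ of
Corollary~\ref{shrink} is explicit: it substitutes $x_{i,1}x_{i,2}$ for the
$i$th generator $z_i$ of $\Gamma_m$. So a word representing an element of
$\pi_m(S^2)$, $m\geq 3$, yields a braid in $\Brun_{m+1}(\RP^2)$ representing
the same element.

For example, let $\Gamma=\Gamma_3$. Any two of $z_1,z_2,z_3$ form a free
basis, so $[K_i,K_j]=K_i\cap K_j=[\Gamma,\Gamma]$ for $i\neq j$. It follows
that $E(\Gamma)=[\Gamma,\Gamma]/[[\Gamma,\Gamma],\Gamma]$, which is generated
by $[z_1,z_2]$. Consequently $\Brun_4(\RP^2)/R_4(\RP^2)\cong\pi_3(S^2)$ is
generated by the braid in which three points stand still and the fourth
follows the projection to $\RP^2$ of the loop
$$
[x_{1,1}x_{1,2},\ x_{2,1}x_{2,2}]
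$$
on the sphere with six punctures.

\end{document}
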